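\documentclass[journal]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\K}{{\mathsf K}}
\newcommand{\N}{{\mathsf N}}
\newcommand{\M}{{\mathsf M}}
\newcommand{\R}{{\mathsf R}}
\newcommand{\Kc}{{\mathsf K}_{\rm c}}
\newcommand{\Nr}{{\mathsf N}_{\rm r}}
\newcommand{\Lsf}{{\mathsf L}}
\newcommand{\q}{{\mathsf q}}
\newcommand{\asf}{{\mathsf a}}
\newcommand{\bsf}{{\mathsf b}}
\newcommand{\tsf}{{\mathsf t}}
\newcommand{\Fq}{{\mathbb F}_{\q}}
\newcommand{\bC}{{\mathbf C}}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\bI}{{\mathbf I}}
\newcommand{\bQ}{{\mathbf Q}}
\newcommand{\bV}{{\mathbf V}}
\newcommand{\bW}{{\mathbf W}}
\newcommand{\bO}{{\mathbf 0}}
\newcommand{\Ac}{{\mathcal A}}
\newcommand{\Gc}{{\mathcal G}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\Zc}{{\mathcal Z}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
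\newtheorem{example}{Example}

\begin{document}

\title{A Counting Proof for Distributed Linearly Separable Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In distributed linearly separable computation, a master must recover
$\Kc$ random linear combinations of $\K$ messages from any $\Nr$ of $\N$
workers, each of which can compute only some of the messages. For the
minimum computation cost, Wan, Sun, Ji, and Caire found a scheme whose
communication cost is optimal under the cyclic assignment, and optimal
over all assignments in several regimes. The hard step is decodability,
which they obtain from the Schwartz--Zippel lemma and a special demand
matrix built for each set of responding workers.

This paper replaces that step by a count. Every MDS encoding matrix
serves a demand matrix from which it can be reconstructed. Encoding
matrices and demand matrices have the same number of entries, and almost
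all encoding matrices are MDS. Hence almost all demands are served. We
obtain an elementary, self-contained proof of the achievability and
optimality theorems, for all their parameters and in every
characteristic.
\end{abstract}

\begin{IEEEkeywords}
Coded computing; stragglers; cyclic assignment; twist map
\end{IEEEkeywords}

\section{Introduction}
\label{sec:intro}
A computation that is spread over many workers can be delayed both by
slow workers and by the transfer of results. Gradient
coding~\cite{tandon} deals with these two difficulties when the master
wants the sum of $\K$ messages, each computed from one dataset. Wan, Sun,
Ji, and Caire~\cite{wan} studied the more general task of computing $\Kc$
linear combinations with random coefficients. Their main theorem gives an
achievable communication cost when each worker holds as few datasets as
straggler tolerance permits. It shows, for instance, that with as many
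datasets as workers, $\Nr$ responding workers can deliver $\Nr$
combinations at the cost of one.

The scheme of~\cite{wan} is easy to describe: each worker sends
combinations of the demands in which the messages that it lacks cancel.
The difficulty is to show that the transmissions of any $\Nr$ workers are
linearly independent. In~\cite[Appendices C and D]{wan}, the encoding
coefficients are written as rational functions of the demand by Cramer's
rule. A determinant in these coefficients is then cleared of
denominators, and the Schwartz--Zippel lemma is applied. To see that the
polynomial is non-zero, one builds a sparse demand for each responding
set, analyzes the zero patterns of its submatrices, and finally passes
from $\K=\N$ to general $\K$ by a block-diagonal construction.

We go in the opposite direction. We start from an encoding matrix that
already has the required independence, solve for a demand that it serves,
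and count the demands obtained.

\subsection*{Contributions}
We give a complete proof of the main theorem~\cite[Theorem~2]{wan}.
\begin{itemize}
\item Decodability follows from one injective map
(Lemma~\ref{lem:count}), which treats all responding sets and all values
of $\K/\N$ at once. No determinant polynomial, special demand, or
Schwartz--Zippel lemma is needed. The resulting bound on the error
probability in the central regime is $\binom{\N}{\Nr}/(\q-1)$ over $\Fq$,
independently of $\K$.
\item When $\Kc$ exceeds $\tsf=\frac{\K}{\N}\Nr$, we use $\Kc$
sub-problems and $\tsf$ pieces per message. The reduction in~\cite{wan}
uses $\binom{\Kc}{\tsf}$ sub-problems and $\binom{\Kc-1}{\tsf-1}$ pieces.
\end{itemize}
We also include the converse, following the cut-set argument
of~\cite{wan}, so that all of~\cite[Theorems 1--4]{wan} are proved here.
References are given for credit only; no proof depends on them.

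\subsection*{Paper Organization}
Section~\ref{sec:model} recalls the model and discusses earlier work. The
theorems are stated in Section~\ref{sec:main}, and the main one is proved
in Section~\ref{sec:achie}. Section~\ref{sec:conclusion} contains closing
remarks. The converse and optimality proofs are in the Appendices.

\subsection*{Notation Convention}
We write $[n]=\{1,\ldots,n\}$. In a block matrix, commas place blocks
side by side and semicolons stack them. The rows of $\bF$ indexed by a
set $\Sc$ form the matrix $\bF^{(\Sc)}$, and $\bI$ is an identity matrix.

\section{System Model}
\label{sec:model}

\subsection{Problem formulation}
\label{sub:formulation}
We use the model of~\cite{wan}. Let $\N$ divide $\K$, let $\Nr\in[\N]$
and $\Kc\in[\K]$, and put
\[
\asf=\K/\N,\qquad \tsf=\asf\Nr,\qquad \M=\asf(\N-\Nr+1).
\]
Dataset $k\in[\K]$ yields a message $W_k$, which is a row vector in
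$\Fq^{\Lsf}$. The master wants $\bF\bW$, where
$\bW=[W_1;\ldots;W_{\K}]$ and the demand matrix
$\bF\in\Fq^{\Kc\times\K}$ is known to everyone. All entries of $\bF$ and
$\bW$ are independent and uniform. As in~\cite{wan}, the length $\Lsf$ is
assumed to allow division of the messages into equal pieces.

\paragraph*{Data assignment phase}
Worker $n\in[\N]$ receives the datasets in a set $\Zc_n\subseteq[\K]$,
which may depend on $\bF$ and satisfies $|\Zc_n|\le\M$.

\paragraph*{Computing phase}
Worker $n$ sends a string $X_n$ of a fixed number $T_n$ of symbols. It
may be any function of $\bF$ and $(W_k:k\in\Zc_n)$.

\paragraph*{Decoding phase}
A \emph{responding set} is a set $\Ac$ of $\Nr$ workers. For each such
set, the master estimates $\bF\bW$ from $\bF$ and $(X_n:n\in\Ac)$. Let
$\varepsilon$ be the maximum over $\Ac$ of the error probability. The
communication cost is $\max_{\Ac}\sum_{n\in\Ac}T_n/\Lsf$.

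We call $\R$ achievable if there are schemes of cost at most $\R$ with
$\varepsilon\to0$ as $\q\to\infty$ through the prime powers. The optimal
cost is denoted by $\R^\star$.

To describe the \emph{cyclic assignment}, let group $k\in[\N]$ consist of
the $\asf$ datasets whose indices are congruent to $k$ modulo $\N$. Group
and worker indices are read modulo $\N$. Worker $n$ receives groups
$n,\ldots,n+\N-\Nr$. Equivalently,
\begin{equation}
\text{worker $n$ lacks group $k$}\iff n\in\{k+j: 0<j<\Nr\}.
\label{eq:cyclic}
\end{equation}
The optimal cost under this assignment is $\R^\star_{\rm cyc}$. Let
$\bV_k$ be the stack of the $\asf$ messages of group $k$, and let $\bF_k$
consist of the corresponding $\asf$ columns of $\bF$. Then
$\bF\bW=\sum_{k\in[\N]}\bF_k\bV_k$.

We need one fact on random matrices. In a uniform $m\times m$ matrix over
$\Fq$, row $i$ lies in the span of the earlier rows with probability at
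most $\q^{i-1-m}$. Summing over $i$ gives
\begin{equation}
\Pr\{\text{a uniform square matrix is singular}\}<\frac1{\q-1}.
\label{eq:singular}
\end{equation}

\subsection{Connection to existing works}
\paragraph*{\bf Linearly separable computation}
The Schwartz--Zippel method of~\cite{wan} is reused for larger
computation costs in~\cite{tradeoff,huang} and for secure computation
in~\cite{secure}. Recent constructions address other settings. Zhang
\emph{et al.}~\cite{zhang} treat arbitrary assignments, and Xu and
Ge~\cite{xu} treat prescribed MDS demands on cyclic networks, in both
cases without stragglers. Mathew and Krishnan~\cite{mathew} serve every
demand despite stragglers, at the computation cost $\asf(\N-\Nr+\Kc)$,
which exceeds $\M$ when $\Kc>1$. The closest earlier proof that we know
of is thus the original one.

\paragraph*{\bf Gradient coding and linear transforms}
It is a familiar technique to fix an MDS encoding matrix and then to
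solve for auxiliary demand rows that produce the required
zeros~\cite{shortdot,yeabbe,jahani}. In Lemma~\ref{lem:count} we solve
for the entire demand, which is why a count is needed. For small $\Kc$ we
use a polynomial gradient code as in~\cite{halbawi,yeabbe}.

\paragraph*{\bf The twist map}
When $\asf=1$, the map in Lemma~\ref{lem:count} is, up to transposition,
the \emph{twist} of Marsh and Scott~\cite{marsh} in the normalization of
Muller and Speyer~\cite{muller}. Its invertibility is known
\cite[Theorem~6.7]{muller}, and our triangularity argument is a block
version of the simplest case of theirs. What we add is the observation
that the encoding matrix and the demand matrix of~\cite{wan} are related
by such a twist, so that decodability reduces to counting. We have not
found this observation in the literature.

\section{Main Results}
\label{sec:main}
The following four theorems are those of~\cite{wan}, with the same
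numbering. Only the explicit error bounds in Theorem~\ref{thm:achie} are
added. Put
\[
\bsf=\left\lceil\frac{\K}{\binom{\N}{\N-\Nr+1}}\right\rceil,
\qquad
\delta=\frac{1}{\q-1}\binom{\N}{\Nr}.
\]

\begin{thm}[Converse]
\label{thm:converse}
We have
\[
\R^\star\ge\max\big\{\Kc,\ \Nr\min\{\Kc,\bsf\}\big\}.
\]
\end{thm}

The proof is in Appendix~\ref{app:converse}. The main theorem comes next
and is proved in Section~\ref{sec:achie}.

\begin{thm}[Achievability]
\label{thm:achie}
The cyclic assignment achieves the communication cost
\[
\R_{\rm ach}=
\begin{cases}
\Nr\Kc, & \text{if } \Kc<\asf,\\
\tsf, & \text{if } \asf\le\Kc\le\tsf,\\
\Kc, & \text{if } \Kc>\tsf.
\end{cases}
\]
For every prime power $\q\ge\K$, the error probabilities in the three
regimes are at most $0$, $\delta$, and $\Kc\delta$, respectively.
\end{thm}

The two optimality statements are derived in Appendix~\ref{app:opt}.

\begin{thm}[Optimality]
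\label{thm:opt}
We have $\R^\star=\R_{\rm ach}$ in each of the following cases:
\begin{itemize}
\item $\K=\N$, where $\R^\star=\max\{\Kc,\Nr\}$;
\item $\Kc\le\bsf$, where $\R^\star=\Nr\Kc$;
\item $\Kc\ge\tsf$, where $\R^\star=\Kc$.
\end{itemize}
\end{thm}

\begin{thm}[Optimality under the cyclic assignment]
\label{thm:cyc}
For all parameters, $\R^\star_{\rm cyc}=\R_{\rm ach}$.
\end{thm}

\section{Achievable Distributed Computing Scheme}
\label{sec:achie}
We begin with the middle regime, which contains the main idea. The other
two regimes use distinct elements $\alpha_1,\ldots,\alpha_{\K}$ of $\Fq$.

\subsection{$\asf\le\Kc\le\tsf$}
\label{sub:middle}

\begin{example}[$\K=\N=3$, $\Kc=\Nr=2$]
Worker $n$ is to send $\bC_n\bF\bW$ for a row vector $\bC_n$. We choose
these vectors first, with any two of them independent:
\[
\bC_1=[1,0],\qquad \bC_2=[0,1],\qquad \bC_3=[1,1].
\]
Worker $k+1$ lacks $W_k$, so we need $\bC_{k+1}\bF_k=0$. With the
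normalization $\bC_k\bF_k=1$, this determines the demand
\[
\bF=\begin{bmatrix}1&-1&0\\0&1&1\end{bmatrix}.
\]
The workers send $W_1-W_2$, $W_2+W_3$, and $W_1+W_3$. The same six
equations can be regrouped as $\bC_n[\bF_{n-1},\bF_n]=[0,1]$, and in this
form they determine the vectors $\bC_n$ from $\bF$. So no other choice of
the vectors leads to this demand. \hfill$\square$
\end{example}

For general parameters, consider matrices
$\bC=[\bC_1;\ldots;\bC_{\N}]\in\Fq^{\K\times\tsf}$ with blocks of size
$\asf\times\tsf$. For a responding set $\Ac$, stacking the blocks $\bC_n$
with $n\in\Ac$ gives a square matrix $\bC_{\Ac}$. We call $\bC$
\emph{MDS} if every $\bC_{\Ac}$ is invertible. We call
$\bF\in\Fq^{\tsf\times\K}$ \emph{good} if there is an MDS matrix $\bC$
with
\begin{equation}
\bC_n\bF_k=\bO\quad\text{whenever worker $n$ lacks group $k$.}
\label{eq:good}
\end{equation}

\begin{lem}
\label{lem:count}
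A uniform matrix $\bF\in\Fq^{\tsf\times\K}$ is good with probability at
least $1-\delta$.
\end{lem}

\begin{IEEEproof}
By~\eqref{eq:singular} and the union bound, at least
$(1-\delta)\q^{\K\tsf}$ matrices $\bC$ are MDS. There are $\q^{\K\tsf}$
demands in all, so it suffices to map the MDS matrices injectively to
good demands.

Given an MDS matrix $\bC$, define $\bF$ by letting $\bF_k$ be the unique
solution of
\begin{equation}
\begin{bmatrix}\bC_k\\ \bC_{k+1}\\ \vdots\\ \bC_{k+\Nr-1}\end{bmatrix}
\bF_k=
\begin{bmatrix}\bI\\ \bO\\ \vdots\\ \bO\end{bmatrix},
\qquad k\in[\N].
\label{eq:twist}
\end{equation}
By~\eqref{eq:cyclic}, the zero blocks are exactly the
conditions~\eqref{eq:good}. Thus $\bF$ is good.

To recover $\bC$ from $\bF$, fix $n$ and form the square matrix
$\bQ_n=[\bF_{n-\Nr+1},\ldots,\bF_n]$. By~\eqref{eq:twist},
\[
\begin{bmatrix}\bC_{n-\Nr+1}\\ \vdots\\ \bC_n\end{bmatrix}\bQ_n
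=\begin{bmatrix}\bI& &*\\ &\ddots& \\ \bO& &\bI\end{bmatrix},
\]
since block $(i,j)$ of the product is $\bC_{k+i-j}\bF_k$ with
$k=n-\Nr+j$. Hence $\bQ_n$ is invertible, and the last block row gives
\begin{equation}
\bC_n=[\bO,\ldots,\bO,\bI]\,\bQ_n^{-1}.
\label{eq:inverse}
\end{equation}
The right side depends only on $\bF$, so the map is injective.
\end{IEEEproof}

Fix in advance, for each good demand, one MDS matrix
satisfying~\eqref{eq:good}. Suppose first that $\Kc=\tsf$ and that $\bF$
is good, and let $\bC$ be its matrix.

\paragraph*{Computing phase}
Worker $n$ sends $X_n=\bC_n\bF\bW=\sum_k\bC_n\bF_k\bV_k$.
By~\eqref{eq:good}, this involves only groups that it holds.

\paragraph*{Decoding phase}
The master receives $\bC_{\Ac}\bF\bW$ and multiplies by $\bC_{\Ac}^{-1}$.
This succeeds for every $\Ac$ and every value of $\bW$.

\paragraph*{Performance}
Each worker sends $\asf\Lsf$ symbols, so the cost is $\tsf$. Counting
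every demand that is not good as an error, we get $\varepsilon\le\delta$.

If $\Kc<\tsf$, append rows to $\bF$ to make a good matrix, taking the
first such extension in a fixed order, and use the same scheme. A uniform
extension of $\bF$ is a uniform $\tsf\times\K$ matrix. By
Lemma~\ref{lem:count}, a good extension therefore exists with probability
at least $1-\delta$.

\begin{rem}
The argument also proves that the original scheme is decodable, which
is~\cite[Lemma~2]{wan}. Let $\bF$ be a demand produced
by~\eqref{eq:twist}. By~\eqref{eq:inverse}, the rows of $\bC_n$ are a
basis of the left null space of $[\bF_{n-\Nr+1},\ldots,\bF_{n-1}]$, which
is the encoder prescribed in~\cite{wan}. Other choices of these bases
multiply $\bC_{\Ac}$ by an invertible block-diagonal matrix. So that
scheme fails with probability at most $\delta$. For comparison, the bound
stated in~\cite[Appendix~C]{wan} is at least
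$\binom{\N}{\Nr}\,\tsf!\,\tsf^2/\q$. \hfill$\square$
\end{rem}

\subsection{$\Kc<\asf$}
As in~\cite{wan}, we regard $\bF\bW=\sum_k\bF_k\bV_k$ as a single sum and
apply a gradient code. Define
\[
P(x)=\sum_{k\in[\N]}\bF_k\bV_k
\prod_{n\,:\,n\text{ lacks group }k}(x-\alpha_n).
\]
Worker $n$ sends $P(\alpha_n)$, in which the groups that it lacks have
coefficient zero. Each product is monic of degree $\Nr-1$. Hence any
$\Nr$ answers determine $P$ by interpolation, and the coefficient of
$x^{\Nr-1}$ is $\bF\bW$. Each answer has $\Kc\Lsf$ symbols, so the cost
is $\Nr\Kc$, and there is no error.

\subsection{$\Kc>\tsf$}
We follow~\cite{wan} in reducing to sub-problems with $\tsf$ rows on
MDS-coded messages, but we use only cyclic intervals of rows. For
$j\in[\Kc]$, let $\Sc_j=\{j,\ldots,j+\tsf-1\}$ modulo $\Kc$. Each
$\bF^{(\Sc_j)}$ is uniform, so by Lemma~\ref{lem:count} all of them are
good with probability at least $1-\Kc\delta$. Assume that they are.

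Cut each message $W_k$ into $\tsf$ equal pieces, and take these as the
coefficients of a polynomial $W_k(x)$ of degree less than $\tsf$. Put
$\bW(x)=[W_1(x);\ldots;W_{\K}(x)]$. For each $j\in[\Kc]$, run the scheme
of Section~\ref{sub:middle} with demand $\bF^{(\Sc_j)}$ and messages
$W_k(\alpha_j)$. From any responding set, the master learns
$\bF^{(\Sc_j)}\bW(\alpha_j)$ for all $j$.

Every row index lies in $\tsf$ of the sets $\Sc_j$. So the master knows
each row of $\bF\bW(x)$ at $\tsf$ distinct points, and interpolation
yields its coefficients. These are the pieces of the corresponding row of
$\bF\bW$. Each worker sends $\Kc\asf\Lsf/\tsf=\Kc\Lsf/\Nr$ symbols, so
the cost is $\Kc$.

Since $\delta\to0$ as $\q\to\infty$, Theorem~\ref{thm:achie} is proved.

\section{Conclusions}
\label{sec:conclusion}
Under the cyclic assignment, one set of bilinear equations determines the
demand from the encoding matrix and the encoding matrix from the demand.
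Decodability for a random demand thereby reduces to the invertibility of
a random square matrix. Our argument is for the minimum computation cost.
We do not know whether a similar count applies to the scheme
of~\cite{huang} for larger computation costs, whose decodability for
general parameters is conjectured there.

\appendices

\section{Proof of Theorem~\ref{thm:converse}}
\label{app:converse}
The cuts below are those of~\cite[Appendices A and B]{wan}. Consider
schemes of cost at most $\R$ with $\varepsilon\to0$. With probability
tending to one, $\bF$ has both of the following properties:
\begin{itemize}
\item all its square submatrices are invertible, by~\eqref{eq:singular};
\item conditioned on $\bF$, the error probability is below $1/2$ for
every responding set, by Markov's inequality.
\end{itemize}
Fix a large $\q$ and such an $\bF$. This also fixes the assignment. We
claim that for every responding set $\Ac$ and every $\Gc\subseteq[\K]$,
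\begin{equation}
\sum_{n\in\Ac\,:\,\Zc_n\cap\Gc\ne\emptyset}T_n\ \ge\
\Lsf\min\{\Kc,|\Gc|\}.
\label{eq:cut}
\end{equation}
Denote the left side by $u$ and the right side by $v$, and condition on
the messages outside $\Gc$. Then $\bF\bW$ is uniform on $\q^v$ values,
while the answers from $\Ac$ take at most $\q^u$ values. If $u<v$,
decoding succeeds with probability at most $1/\q\le1/2$, a contradiction.
This proves~\eqref{eq:cut}.

Taking $\Gc=[\K]$ gives $\R\ge\Kc$. Taking $|\Gc|=1$ shows that every
responding set contains a holder of each dataset, so each dataset has at
least $\N-\Nr+1$ holders. Since $\N\M=\K(\N-\Nr+1)$, each dataset has
exactly that many holders, and each worker has exactly $\M$ datasets.

Fix a worker $n$, and classify its datasets by their sets of holders.
There are at most $\binom{\N-1}{\N-\Nr}$ classes, so some class $\Gc$
satisfies
\[
|\Gc|\ge\left\lceil\frac{\M}{\binom{\N-1}{\N-\Nr}}\right\rceil=\bsf.
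\]
Let $\Ac$ consist of $n$ and the $\Nr-1$ workers that hold no dataset of
$\Gc$. Then~\eqref{eq:cut} gives $T_n\ge\Lsf\min\{\Kc,\bsf\}$. As this
holds for every $n$, we get $\R\ge\Nr\min\{\Kc,\bsf\}$.

\section{Proofs of Theorems~\ref{thm:opt} and~\ref{thm:cyc}}
\label{app:opt}
The cost in Theorem~\ref{thm:achie} can be written as
\[
\R_{\rm ach}=\max\big\{\Kc,\ \Nr\min\{\Kc,\asf\}\big\}.
\]
If $\K=\N$ or $\Kc\le\bsf$, then $\min\{\Kc,\bsf\}\ge\min\{\Kc,\asf\}$.
If $\Kc\ge\tsf$, then $\R_{\rm ach}=\Kc$. In all three cases the bound of
Theorem~\ref{thm:converse} is at least $\R_{\rm ach}$, so both equal
$\R^\star$. This proves Theorem~\ref{thm:opt}.

Under the cyclic assignment, the $\asf$ datasets of group $n$ have the
same holders, and worker $n$ is one of them. Taking this group as $\Gc$
in the last step of Appendix~\ref{app:converse} replaces $\bsf$ by
$\asf$. Hence $\R^\star_{\rm cyc}\ge\R_{\rm ach}$, which together with
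Theorem~\ref{thm:achie} proves Theorem~\ref{thm:cyc}.

\end{document}
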